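\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\O}{{\mathscr O}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\renewcommand{\S}{{\mathscr S}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cf}{cf}

\title[Minimal clones above the permutations]
{The minimal clones above the permutations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 08A40; secondary 08A05, 20M20}
\keywords{clone lattice, minimal clones, transformation monoids,
symmetric group, kernel sequence}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Machida and Pinsker's description
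of the clones, or equivalently the transformation monoids, which are minimal
above the permutations of an infinite set. The main step recovers a function
from any non-permutation it generates by means of two greedy matchings.
\end{abstract}

\maketitle

\section{The problem and the result}

Fix an infinite set $X$, of cardinality $\kappa=\aleph_\alpha$. Write $\O$
for the set of finitary operations on $X$, $\Oo$ for the unary ones, and $\S$
for the permutations. A \emph{clone} is a subset of $\O$ which includes the
projections and is closed under composition, and $\cl{\S}$ is the least clone
containing $\S$. The lattice of clones is very large, and much of the work on
it concerns particular intervals; see the survey \cite{GP}.

Among these are $[\cl{\S},\O]$ and its counterpart $[\S,\Oo]$ in the lattice
of monoids. The dual atoms of the former were found by Heindorf \cite{Hei}
for countable $X$ and by Pinsker \cite{PinMax} for regular $\kappa$. Those of
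the latter were found by Gavrilov \cite{Gav} for countable $X$ and by Pinsker
\cite{PinMax} in general; see also \cite{EMP}. The atoms of both intervals
were determined by Machida and Pinsker \cite{MP}. Their argument takes more
than fifty lemmas, and we know of no other. Later work on minimal operations
above arbitrary permutation groups \cite{MaP} restricts the operations of
higher arity, and leaves the unary ones as a single type.

Here we give a short proof of the full result of \cite{MP}, using only basic
cardinal arithmetic. As in that paper, the first step is to dispose of
operations of higher arity. We do this with the well-known argument that
idempotent polymorphisms of complete graphs are projections (cf.\ \cite{GL}).

\begin{lem}\label{unary}
Let $F$ be an $n$-ary operation such that $F(\beta_1,\dots,\beta_n)\in\S$ for
all $\beta_1,\dots,\beta_n\in\S$. Then $F\in\cl{\S}$.
\end{lem}

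\begin{proof}
After composing with a permutation we have $F(x,\dots,x)=x$. Call two tuples
\emph{apart} if they differ in every coordinate. Such tuples are the values
of some $(\beta_1,\dots,\beta_n)$ at two distinct points, so $F$ separates
them. Comparison with the constant tuples shows that $F(b)$ is always an
entry of $b$. Fix a tuple $a$ with distinct entries, say with $F(a)=a_1$.
Suppose that $F(b)=c\neq b_1$, and pick $y$ occurring in neither $a$ nor $b$.
In the sequence
$$a,\quad (y,a_1,\dots,a_1),\quad (c,y,\dots,y),\quad b$$
neighbours are apart. So the second tuple has value $y$, the third has value
$c$, and $F(b)\neq c$, which is absurd. Thus $F$ is a projection.
\end{proof}

Hence every clone properly above $\cl{\S}$ contains a unary non-permutation,
and the atoms of $[\cl{\S},\O]$ are the clones generated by the atoms of
$[\S,\Oo]$. A function $f\in\Oo$ is \emph{$\S$-minimal} if $\{f\}\cup\S$
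generates such an atom.

\begin{defn}
The \emph{classes} of $f\in\Oo$ are its non-empty fibres. Its \emph{holes}
are the points outside its range, and $\nu_f$ is their number. For a cardinal
$\xi\geq1$, let $s_f(\xi)$ be the number of classes of size $\xi$, and
$t_f(\xi)$ the number of classes of size at least $\xi$. We call $s_f$ the
\emph{kernel sequence}. The cardinal $\xi$ is \emph{strong} for $f$ if
$\xi\cdot s_f(\xi)>\nu_f$, and $s_f'$ is the restriction of $s_f$ to the
strong cardinals. A class is \emph{strong} if its size is, and \emph{weak}
otherwise.
\end{defn}

\begin{defn}
We attach the following cardinals to $f\in\Oo$.
\begin{enumerate}
\item $\mu_f$ is the least class size, $\sigma_f=s_f(\mu_f)$, and
      $\rho_f=t_f(\mu_f^+)$.
\item $\eps_f$ is the supremum of the class sizes, and $\delta_f$ is the
      least cardinal greater than all of them.
\item $\lambda_f'$ is the supremum of the strong cardinals $\xi\leq\nu_f$,
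      or $\mu_f$ if there are none.
\item $\chi_f$ is the least $\xi\geq 1$ such that $t_f(\xi)$ is at most the
      size of some class, that is, such that $t_f(\xi)<\delta_f$.
\end{enumerate}
\end{defn}

Except for $\delta_f$, these are invariants from \cite{MP}, where $t_f(\xi)$
is written $s_f(\geq\xi)$ and the set of strong cardinals is called the
strong support.

\begin{thm}[Machida and Pinsker]\label{main}
Every constant function is $\S$-minimal. For a nonconstant
$f\in\Oo\setminus\S$, being $\S$-minimal is equivalent to the conjunction of
the following conditions.
\begin{enumerate}
\item[($\mu$)] $\mu_f$ is $1$ or infinite.
\item[($\nu$)] $\mu_f$ is infinite, or $\nu_f$ is zero or infinite.
\item[($\sigma$)] $\sigma_f=\kappa$.
\item[($\rho$)] $\rho_f<\kappa$.
\item[(s'dec)] $s_f'$ decreases strictly.
\item[(n)] No finite cardinal greater than $1$ is strong.
\item[($\eps$)] $\eps_f$ is $1$ or infinite.
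\item[(scont)] $t_f(\xi)=\min\{t_f(\zeta):\zeta<\xi\}$ for singular
      $\xi\leq\chi_f$, and $t_f(n)=t_f(2)$ for finite $n$ with
      $2\leq n\leq\chi_f$.
\item[($\chi$)] $\eps_f\leq\nu_f$ implies that $t_f(\chi_f)$ is finite.
\item[(\#$\eps$)] $\eps_f>\nu_f$ implies that $s_f(\eps_f)$ is infinite.
\item[($\lambda'$)] $\eps_f>\nu_f$ implies that no class size lies in
      $(\lambda_f',\nu_f]$.
\end{enumerate}
\end{thm}

The proof also yields the remaining results of \cite{MP}.

\begin{thm}\label{equal}
Two $\S$-minimal functions $f,g$ generate the same monoid over $\S$ precisely
when they have the same $\mu$, $\nu$, $\delta$, $\chi$ and $s'$, and
$t_f(\xi)=t_g(\xi)$ for all $\xi<\chi_f$.
\end{thm}

Here $\delta_f=\delta_g$ means that $\eps_f=\eps_g$ and that this supremum is
attained for both functions or for neither.

\begin{cor}\label{count}
Each of $[\cl{\S},\O]$ and $[\S,\Oo]$ has $\max\{|\alpha|,\aleph_0\}$ atoms.
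\end{cor}

\begin{cor}\label{countable}
For countable $X$, the atoms of $[\S,\Oo]$ arise by adding to $\S$ one of the
following families: the constants; the injections with infinitely many holes;
for a fixed finite $\nu$, the functions with $\nu$ holes and no finite class.
\end{cor}

We keep the plan of \cite{MP}, which is to show that the invariants of $f$
are inherited by the functions it generates, and then to rebuild $f$ from any
of these. The counting behind Lemma~\ref{estimates} and the test products in
Lemma~\ref{growth} and Section~\ref{nec} are also adapted from \cite{MP}.
There are three simplifications. First, \cite{MP} rebuilds the kernel
sequence one segment at a time, with eight separate constructions.
Proposition~\ref{rebuild} instead obtains all of it from one product, whose
two factors are handled independently by the same matching lemma. Second, we
count classes in intervals with a regular left endpoint, so that one estimate
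serves finite, regular and singular sizes alike. Third, a single statement,
\eqref{saturated} below, underlies the necessity of (scont), (s'dec), (n) and
(\#$\eps$).

\subsection{Notation and conventions}

A subset of $X$ is \emph{large} if it has $\kappa$ elements, \emph{small} if
it has fewer, and \emph{co-large} if its complement is large. Intervals are
intervals of cardinals, and $s_f[\lambda,\xi]$ is the number of classes of
$f$ with size in $[\lambda,\xi]$.

Call $\lambda\geq1$ \emph{regular} if every sum of fewer than $\lambda$
cardinals below $\lambda$ is below $\lambda$. So $1$ and $2$ count as
regular, as in \cite{East}, and for $\xi\geq1$ the successor $\xi^+$ is
regular iff $\xi$ is $1$ or infinite. Singular cardinals are infinite, as
usual. Put
$$\hat t_f(\xi)=\min\{t_f(\lambda):\lambda\leq\xi\text{ regular}\},\qquad
d_f(\xi)=\begin{cases}\nu_f&\text{if }\nu_f\geq\max\{\xi,\aleph_0\},\\
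0&\text{otherwise.}\end{cases}$$
Then $t_f\leq\hat t_f$, and (scont) says exactly that $t_f=\hat t_f$ on
$[1,\chi_f]$. Moreover, $\delta_f$ is regular iff $\hat t_f(\delta_f)=0$. The
function $d_f$ is non-increasing, and its values are zero or infinite.

If $f$ satisfies ($\nu$), then a class of size at most $\nu_f$, and in
particular a weak class, can exist only if $\nu_f$ is infinite. In that case
there are at most $\nu_f$ cardinals $\xi\leq\nu_f$. So ($\nu$) implies:
\begin{enumerate}
\item[(W)] A cardinal $\xi$ is strong iff $s_f(\xi)>d_f(\xi)$. The weak
classes cover at most $\nu_f$ points, and at most $d_f(\xi)$ of them have
size $\geq\xi$.
\end{enumerate}

For $f\in\Oo\setminus\S$, let $[f]$ be the set of all products
$g=\beta_0f\beta_1\cdots f\beta_n$ with $n\geq1$ and $\beta_i\in\S$, composed
from right to left. We call $n$ the \emph{length} of the product. The range
of $g$ lies in that of $\beta_0f$, and the classes of $g$ are unions of
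classes of $f\beta_n$. Hence $g\notin\S$, and
\begin{equation}\label{monotone}
\mu_g\geq\mu_f,\qquad\nu_g\geq\nu_f,\qquad\delta_g\geq\delta_f.
\end{equation}
The monoid generated by $f$ and $\S$ is $\S\cup[f]$. Thus \emph{$f$ is
$\S$-minimal iff $f\in[g]$ for all $g\in[f]$}. For constant $f$, the set
$[f]$ consists of all constants, so the constants are $\S$-minimal.

\subsection{Packing for the journey}

The \emph{$h$-weight} of a point $z$ is $|h^{-1}[z]|$; the holes of $h$ are
the points of weight $0$. In a product $g\beta h$, we think of $\beta\in\S$
as putting the points, with their $h$-weights, into the classes of $g$, where
a class $C$ has $|C|$ places. The \emph{load} of $C$ is the sum of the
weights it receives. The classes of $g\beta h$ correspond to the classes of
$g$ with non-zero load, and their sizes are these loads.

Often we prescribe only part of $\beta$. Such a prescription extends to a
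permutation if the points used and the places used both form co-large sets,
and in particular if these sets are small.

If $s_f=s_g$ and $\nu_f=\nu_g$, then $f\in\S g\S$: one permutation matches
the classes, and another matches their images and the holes. Our only other
tool is the familiar greedy form of the marriage theorem for nested sets.

\begin{lem}\label{matching}
Let the elements of two sets $A$ and $B$ carry non-zero cardinals as weights,
and write $A_\xi$, $B_\xi$ for the subsets of elements of weight at least
$\xi$. If $|A_\xi|\leq|B_\xi|$ for all $\xi\geq1$, then there is an injection
$A\to B$ which never decreases the weight.
\end{lem}

\begin{proof}
Being non-increasing, $\xi\mapsto|A_\xi|$ takes only finitely many non-zero
values $\theta_1<\dots<\theta_r$. Let $A^i$ be the largest $A_\xi$ of size
$\theta_i$, and let $A^0=\emptyset$. Each $a\in A^i\setminus A^{i-1}$ has at
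least $\theta_i$ admissible images. Choose images for the elements of
$A^1,A^2\setminus A^1,\dots$ in turn, running through each of these sets in
the order type of its cardinality. When $a\in A^i\setminus A^{i-1}$ is
reached, fewer than $\theta_i$ images have been used, so an admissible one is
left.
\end{proof}

\section{The conditions are sufficient}

The two lemmas which open this section will be used again in
Section~\ref{nec}.

\subsection{Wear and tear}

We first limit how much the kernel sequence can change in a product.

\begin{lem}\label{estimates}
Let $f\notin\S$ satisfy $(\nu)$, and let $g\in[f]$ be a product of length
$n$.
\begin{enumerate}
\item[(a)] $\nu_g=\nu_f$.
\item[(b)] $s_g[\lambda,\xi]\leq n\cdot s_f[\lambda,\xi]+d_f(\xi^+)$ for
      regular $\lambda$ and all $\xi$. In particular,
      $t_g\leq n\cdot\hat t_f$.
\item[(c)] If $t_f(\xi)>d_f(\xi)$, then $t_g(\xi)\geq t_f(\xi)$.
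\item[(d)] If $\delta_f$ is regular and $t_f(\xi)\geq\delta_f$, then
      $t_g(\xi)\geq t_f(\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We may assume that
$g=fh$ with $h$ of length $n-1$, so that $\nu_h=\nu_f$. Call a class $C$ of
$f$ \emph{damaged} if $|C\cap h[X]|<|C|$. An undamaged class $C$ has load at
least $|C|$. At most $d_f(\xi)$ classes of size $\geq\xi$ are damaged.
Indeed, every damaged class contains one of the $\nu_f$ holes of $h$; and if
$d_f(\xi)=0<\nu_f$, then by ($\nu$) every class of size $\geq\xi$ is infinite
and larger than $\nu_f$, hence undamaged. It follows that
$$\nu_f\leq\nu_g\leq\nu_f+d_f(1)=\nu_f\qquad\text{and}\qquad
t_f(\xi)\leq t_g(\xi)+d_f(\xi),$$
which gives (a) and (c).

For (b), let $C$ have load in $[\lambda,\xi]$. As $\lambda$ is regular,
either $C$ receives a weight in $[\lambda,\xi]$, or $|C|\geq\lambda$. In the
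second case, either $|C|\leq\xi$, or $C$ is a damaged class of size
$\geq\xi^+$. Therefore
$$s_g[\lambda,\xi]\leq s_h[\lambda,\xi]+s_f[\lambda,\xi]+d_f(\xi^+),$$
and the induction hypothesis applies. Taking $\xi=\kappa$ yields
$t_g(\lambda)\leq n\cdot t_f(\lambda)$ for all regular $\lambda$, whence
$t_g\leq n\cdot\hat t_f$.

For (d), note that $t_g(\delta_f)=0$ by (b). The $t_f(\xi)$ classes of size
$\geq\xi$ of the last factor $f\beta_n$ are distributed over the $t_g(\xi)$
such classes of $g$. So $t_f(\xi)$ is a sum of $t_g(\xi)$ cardinals below
$\delta_f$. This settles the case $\delta_f=2$. If $\delta_f$ is infinite,
then $t_g(\xi)\geq\delta_f$ by regularity, and
$t_f(\xi)\leq\delta_f\cdot t_g(\xi)=t_g(\xi)$.
\end{proof}

\subsection{Putting on weight}

The bound $t_g\leq n\cdot\hat t_f$ is essentially sharp.

\begin{lem}\label{growth}
Suppose that all members of $[f]$ have large range, and that
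$\theta=\hat t_f(\xi)>0$. Then for every finite $k$ there is $g\in[f]$ with
$t_g(\xi)\geq\theta+k$.
\end{lem}

\begin{proof}
First let $k=0$. We may assume $t_f(\xi)<\theta$, so $\xi$ is not regular. In
both cases below we put points into $\theta$ classes. If $\theta<\kappa$,
then the prescription is small. If $\theta=\kappa$, then we keep it for
$\kappa$ of these classes and cancel it for $\kappa$ others. Either way it
extends to a permutation.

If $\xi$ is finite, then $\theta=t_f(2)$. Given $h\in[f]$ with
$t_h(j)\geq\theta$, put into each of $\theta$ classes of $f$ two points of
$h[X]$, one of them of $h$-weight $\geq j$. The product has at least $\theta$
classes of size $\geq j+1$. Starting from $h=f$ and $j=2$, we reach $\xi$ in
finitely many steps.

If $\xi$ is singular, then $\theta=t_f(\lambda)$ for some $\lambda<\xi$, and
$t_f(\zeta)\geq\theta>t_f(\xi)$ for all $\zeta<\xi$. So the class sizes in
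$[\lambda,\xi)$ are cofinal in $\xi$, and $\eta=\cf\xi\leq\theta$. Since
$\theta\cdot\eta=\theta$, a recursion of length $\theta$ selects $\theta$
disjoint sets of $\eta$ points, in each of which the $f$-weights have
supremum at least $\xi$. Put these sets into $\theta$ different classes of
$f$ of size $\geq\eta$. Each of these classes gets load at least $\xi$.

To handle $k>0$, it suffices to increase $t_h(\xi)$ whenever $h\in[f]$ and
this number is finite and non-zero. Let $C$ be a class of $h$ of size
$\geq\xi$. Put the points of $h$-weight $\geq\xi$ into distinct classes of
$h$ other than $C$, and put $\xi$ further points of $h[X]$ into $C$, leaving
a large part of $h[X]$ unused. Only finitely many of the $\kappa$ classes are
involved, so this extends to some $\beta\in\S$, and
$t_{h\beta h}(\xi)>t_h(\xi)$.
\end{proof}

\subsection{The family resemblance}

For the rest of this section, $f\notin\S$ satisfies the conditions of
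Theorem~\ref{main}, and symbols without a subscript refer to $f$. By (s'dec)
there are only finitely many strong cardinals. Clearly $\chi\leq\delta$. We
also have:
\begin{enumerate}
\item[(F)] $\delta$ is regular, and $t(\xi)$ is infinite for $\xi<\chi$. If
$\chi<\delta$, then $\eps$ is infinite and is the size of a class.
\end{enumerate}
This is clear for injective $f$, where $\chi=\delta=2$. Otherwise $\eps$ is
infinite by ($\eps$), and so is $t(\xi)\geq\delta$ for $\xi<\chi$. If
$\chi=\delta$, then $\hat t(\delta)=0$ by (scont), so $\delta$ is regular. If
$\chi<\delta$, then $t(\chi)>0$, and ($\chi$) or (\#$\eps$) provides a class
of largest size. Thus $\delta=\eps^+$, which is regular.

Say that $g$ \emph{resembles} $f$ if the two functions have the same $\mu$,
$\sigma$, $\nu$, $\delta$, $\chi$ and $s'$, and $t_g(\xi)=t(\xi)$ for all
$\xi<\chi$.

\begin{prop}\label{resemble}
Every $g\in[f]$ resembles $f$.
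\end{prop}

\begin{proof}
Let $g$ have length $n$. The letters (a)--(d) refer to Lemma~\ref{estimates}.
We have $\nu_g=\nu$ by (a), and $\delta_g=\delta$ by \eqref{monotone}, (b)
and (F). For $\xi<\chi$, parts (d) and (b) with (scont) and (F) give
$$t(\xi)\leq t_g(\xi)\leq n\cdot t(\xi)=t(\xi).$$
Likewise $t_g(\chi)\leq n\cdot t(\chi)<\delta$, since $\delta$ is infinite or
$t(\chi)=0$. So $\chi_g=\chi$.

Next, $g$ has $\kappa$ classes. This is clear if $\nu<\kappa$. If
$\nu=\kappa$, then $\chi>1$ by ($\chi$) and ($\sigma$), so
$t_g(1)=t(1)=\kappa$. All classes of $g$ have size at least $\mu$, and
$t_g(\mu^+)\leq n\cdot\rho<\kappa$ by (b), ($\mu$) and ($\rho$). Hence
$\mu_g=\mu$ and $\sigma_g=\kappa$.

It remains to compare $s_g'$ with $s'$ at a cardinal $\xi>\mu$. Choose a
regular $\lambda\leq\xi$ such that $d(\lambda)=d(\xi)$ and $[\lambda,\xi)$
contains no strong cardinal. For regular $\xi$ take $\lambda=\xi$; for finite
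$\xi$ take $\lambda=2$, using (n); for singular $\xi$ any sufficiently large
regular $\lambda<\xi$ will do. By (W) and (b),
\begin{equation}\label{upper}
s_g(\xi)\leq n\cdot s(\xi)+d(\xi).
\end{equation}
So if $\xi$ is not strong for $f$, then it is not strong for $g$.

Let $\xi$ be strong for $f$. Then $s(\xi)$ is infinite, by (W) if
$\xi\leq\nu$, and by (s'dec) and (\#$\eps$) if $\xi>\nu$. Thus \eqref{upper}
gives $s_g(\xi)\leq s(\xi)$. The number $t(\xi^+)$ is a sum of finitely many
smaller values of $s'$ and of at most $d(\xi)$ for the weak classes, so
$t(\xi^+)<s(\xi)$. As $\xi^+$ is regular by (n), parts (b) and (c) yield
$$t_g(\xi^+)\leq n\cdot t(\xi^+)<s(\xi)\leq t(\xi)\leq t_g(\xi).$$
Therefore $s_g(\xi)\geq s(\xi)$.
\end{proof}

\subsection{The way home}

We now recover $f$ from a product $h\beta g$. First we arrange the weights of
$g$ in the classes of $f$ itself, so that every load equals the size of its
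class. Then we fit the classes of $f$ into those of $h$. The places left over
are filled with holes.

\begin{prop}\label{rebuild}
If every member of $[g]$ resembles $f$, then $f\in[g]$.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{There is a cardinal-valued function $v$ on $X$ which
takes each value $\xi\geq1$ exactly $s_g(\xi)$ times, vanishes only at points
of weak classes of $f$, and satisfies $\sum_{x\in C}v(x)=|C|$ for every class
$C$ of $f$.}

Let $A$ be the set of points of $g$-weight greater than $\mu$, with these
weights. Let $B$ consist of all points of the infinite classes of $f$ and of
one point from each finite class, every point being weighted by the size of
its class. Then $|A_\xi|\leq t_g(\xi)\leq|B_\xi|$ for all $\xi$. Indeed,
$t_g(\xi)=t(\xi)$ unless $\chi\leq\xi<\delta$. In that case (F) shows that
$B_\xi$ contains a whole class of size $\eps$, while
$t_g(\xi)<\delta=\eps^+$.

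Let $\varphi\colon A\to B$ be given by Lemma~\ref{matching}, and let
$v(\varphi(z))$ be the $g$-weight of $z$. If a finite class has now received
a value $j$, set $v=0$ at $j-1$ other points of this class; it is weak by
(n). Set $v=\mu$ at all remaining points of $X$. On an infinite class $C$ all
values lie in $[1,|C|]$, so their sum is $|C|$. Finite classes occur only if
$\mu=1$, and then their sums are correct as well. Finally, $v$ equals $\mu$
on the $\kappa$ classes of size $\mu$, so it takes this value
$\kappa=s_g(\mu)$ times.

\smallskip
\textbf{Step 2.} \emph{There are $h\in[g]$ and an injection
$\iota\colon X\to X$ with exactly $\nu$ holes such that $h\iota$ has the same
classes as $f$.}

We first choose $h\in[g]$ so that, for all $\xi\geq1$,
\begin{equation}\label{room}
\text{$f$ has at most $s_h[\xi,\nu]$ weak classes of size $\geq\xi$.}
\end{equation}
If $\eps>\nu$, take $h=g$. Should $f$ have a weak class, then
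$\mu\leq\nu<\kappa$, so $\mu$ is strong and $\lambda'$ is the largest strong
cardinal $\leq\nu$. There are at most $\nu$ weak classes, all of size
$\leq\lambda'$ by ($\lambda'$), whereas $s_h(\lambda')=s(\lambda')>\nu$.
If $\eps\leq\nu$, it suffices to have $t_h\geq t$. This is automatic outside
$[\chi,\delta)$. If that interval is non-empty, then $t_g(\eps)>0$ by (F),
and $t(\chi)$ is finite by ($\chi$). So Lemma~\ref{growth} provides
$h\in[g]$ with $t_h(\eps)\geq t(\chi)$, as required.

Set aside a set $D$ of $\nu$ points as follows. If $\nu<\mu$, take it inside
one class of $h$ of size $\mu$. Otherwise take the union of $\nu$ such
classes, leaving $\kappa$ others. In both cases $h$ still cuts $X\setminus D$
into $s_h(\xi)$ \emph{blocks} of each size $\xi$.

By \eqref{room} and Lemma~\ref{matching}, we can let $\iota$ embed the weak
classes of $f$ into distinct blocks of size $\leq\nu$. This uses at most
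$d(\xi)$ blocks of any size $\xi$. So for each strong $\xi$ there remain
$s_h(\xi)=s(\xi)$ unused blocks of size $\xi$. Pair them off with the classes
of $f$ of that size, and let $\iota$ map each such class bijectively onto its
partner. Outside $D$, the holes of $\iota$ lie in the blocks used for weak
classes or in blocks whose size is not strong. Such blocks exist only if
$\nu$ is infinite, and by (W) they cover at most $\nu$ points. Hence $\iota$
has exactly $\nu$ holes.

\smallskip
\textbf{Step 3.} Put $u(\iota(x))=v(x)$, and $u=0$ on the holes of $\iota$.
If $v$ has zeros at all, then $\nu$ is infinite and there are at most $\nu$
of them. So $u$ takes every value, including $0$, exactly as often as it
occurs as a $g$-weight. Choose $\beta\in\S$ such that $u(\beta(z))$ is the
$g$-weight of $z$ for all $z$. In the product $h\beta g$, the class of $h$
containing $\iota[C]$ has load $|C|$, for each class $C$ of $f$, and all
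other loads are $0$. Thus $s_{h\beta g}=s$. Being a member of $[g]$, the
product has $\nu$ holes. Consequently $f\in\S h\beta g\S\subseteq[g]$.
\end{proof}

If $g\in[f]$, then $[g]\subseteq[f]$, so Propositions~\ref{resemble}
and~\ref{rebuild} give $f\in[g]$. Hence $f$ is $\S$-minimal.

\section{The conditions are necessary}\label{nec}

Now let $f$ be nonconstant and $\S$-minimal; we again omit the subscript $f$.
Every $g\in[f]$ satisfies $[g]=[f]$, so it is nonconstant and $\S$-minimal
too, and whatever we prove about $f$ applies to it. By \eqref{monotone}, the
cardinals $\mu$, $\nu$, $\delta$, and hence the function $d$, are the same
for all members of $[f]$.

\subsection{The crowd}

We prove ($\rho$), ($\sigma$), ($\mu$) and ($\nu$). If $f[X]$ is co-large,
then every class $C$ is smaller than $f[X]$. Otherwise we could put all of
$f[X]$ into a co-large subset of $C$ and obtain a constant product. In
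particular $f[X]$ is large, since a small range would give
$\kappa\leq|f[X]|^2<\kappa$. It also follows that
\begin{equation}\label{notboth}
\text{if $\nu=\kappa$, then $f$ has no class of size $\kappa$.}
\end{equation}

Suppose $\rho=\kappa$. Select $\kappa$ classes of size $>\mu$, leaving out
$\kappa$ others. Fill all their places with points of positive weight, using
every point of weight $\mu$ but leaving $\kappa$ points of greater weight
unused, and extend to a permutation. The selected classes have load $>\mu$,
and the other classes receive only weights $0$ or $>\mu$. So the product has
no class of size $\mu$, which is impossible. This proves ($\rho$), and
($\sigma$) follows because the range is large.

If $1<\mu<\aleph_0$, then $\hat t(\mu+1)=t(2)=\kappa$, and Lemma~\ref{growth}
gives a member of $[f]$ violating ($\rho$). This proves ($\mu$). If $\mu=1$
and $0<\nu<\aleph_0$, then putting a hole into a class of size $1$ gives a
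product with more than $\nu$ holes. This proves ($\nu$).

From now on we may apply Lemma~\ref{estimates} \emph{backwards}, viewing $f$
as a member of $[g]$ for any $g\in[f]$.

\subsection{No room to grow}

We prove ($\eps$) and (scont). No member of $[f]$ has a class of size
$\geq\delta$, so $\hat t(\delta)=0$ by Lemma~\ref{growth}. Thus $\delta$ is
regular. For finite $\eps$ we have $\delta=\eps+1$, and ($\eps$) follows.
Next, we claim:
\begin{equation}\label{saturated}
\text{if $\hat t(\xi)>d(\xi)$ or $\hat t(\xi)\geq\delta$, then
$t(\xi)=\hat t(\xi)\geq\aleph_0$.}
\end{equation}
Indeed, Lemma~\ref{growth} gives $g\in[f]$ with $t_g(\xi)\geq\hat t(\xi)+1$.
Applying Lemma~\ref{estimates}(c) or (d) backwards, we get
$$\hat t(\xi)\geq t(\xi)\geq t_g(\xi)\geq\hat t(\xi)+1,$$
which proves the claim. If $\xi\leq\chi$ is not regular, then
$\hat t(\xi)=t(\lambda)$ for some $\lambda<\chi$, so $\hat t(\xi)\geq\delta$.
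Hence \eqref{saturated} yields (scont).

\subsection{The staircase}

We prove (s'dec), (\#$\eps$) and (n). Let $\xi$ be strong. Then
$\hat t(\xi)>d(\xi)$ by (W). By \eqref{saturated}, the cardinal
$\theta=t(\xi)$ is infinite and equals $t(\lambda)$ for some regular
$\lambda\leq\xi$.

Suppose that also $t(\xi^+)=\theta$. Then $\theta\leq\rho<\kappa=t(1)$, so
$\lambda\geq2$. We can therefore put all $\theta$ points of weight
$\geq\lambda$ into the $\theta$ classes of size $\geq\lambda$, giving each of
these classes one point of weight $>\xi$ and at most one other point. This
prescription is small. In the resulting product $g$ these classes have load
$>\xi$, and all others have load $<\lambda$ by regularity. So
$s_g[\lambda,\xi]=0$. Lemma~\ref{estimates}(b), applied backwards, gives
$s(\xi)\leq d(\xi^+)\leq d(\xi)$, contrary to (W).

Thus $t(\xi^+)<\theta$. In other words, for every strong $\xi$ the cardinal
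$s(\xi)=t(\xi)$ is infinite and greater than $t(\xi^+)$. This implies
(s'dec), so there are only finitely many strong cardinals. All class sizes
above $\nu$ are strong, so if $\eps>\nu$, then $\eps$ is strong, and
(\#$\eps$) follows. Finally, if a finite $\xi>1$ were strong, then $\hat t$
and $d$ would not change from $\xi$ to $\xi^+$, and \eqref{saturated} would
give $t(\xi^+)=t(\xi)$. This proves (n).

\subsection{Sweeping up}

One construction gives both ($\chi$) and ($\lambda'$). Suppose that $\nu$ is
infinite, that $\lambda>\mu$ is regular, and that $C$ is a class with
$s[\lambda,\nu]\leq\min\{\nu,|C|\}$. We claim:
\begin{equation}\label{sweep}
\text{$s[\lambda,\nu]$ is finite, and it is zero if $|C|>\nu$.}
\end{equation}
Put all points of weight in $[\lambda,\nu]$ into $C$. Fill all other classes
of size in $[\lambda,\nu]$ with holes; they have at most $\nu$ places in
total. This avoids the points of weight $\mu$ and all but at most one of the
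classes of size $\mu$, so it extends to a permutation. Let $g$ be the
product. A class of size $>\nu$ has load $>\nu$. A class of size $<\lambda$
other than $C$ receives only weights $<\lambda$ or $>\nu$, so its load is
$<\lambda$ or $>\nu$. Hence $s_g[\lambda,\nu]\leq1$, and $s_g[\lambda,\nu]=0$
if $|C|>\nu$. Since $d(\nu^+)=0$, Lemma~\ref{estimates}(b), applied
backwards, proves \eqref{sweep}.

Let $\eps\leq\nu$. Then $\nu$ is infinite by ($\nu$). By \eqref{notboth} we
have $\delta\leq\kappa=t(\mu)$, so $\chi>\mu$. Since $\hat t(\chi)=t(\chi)$,
the minimality of $\chi$ shows that it is regular. By its definition there is
a class $C$ with $s[\chi,\nu]=t(\chi)\leq|C|\leq\nu$. So \eqref{sweep} with
$\lambda=\chi$ gives ($\chi$).

Let $\eps>\nu$. To prove ($\lambda'$) we may assume $\lambda'<\nu$. Then
$\mu<\nu<\kappa$, so $\nu$ is infinite, $\mu$ is strong, and $\lambda'$ is
the largest strong cardinal $\leq\nu$. Its successor $\lambda$ is regular by
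(n), and $s[\lambda,\nu]\leq\nu$ by (W). Now \eqref{sweep}, with any class
$C$ of size $>\nu$, gives ($\lambda'$). This completes the proof of
Theorem~\ref{main}.\qed

\section{Proofs of the consequences}

\begin{proof}[Proof of Theorem~\ref{equal}]
All constants have the same invariants and generate the same monoid. They
have $\nu=\kappa$ and $\delta=\kappa^+$, which by \eqref{notboth} no other
$\S$-minimal function does. So let $f$ and $g$ be nonconstant. Then
$\sigma_f=\sigma_g=\kappa$, and the stated conditions say that $g$ resembles
$f$. If $[f]=[g]$, this holds by Proposition~\ref{resemble}. Conversely, let
$g$ resemble $f$. By the same proposition every member of $[g]$ resembles
$g$, and hence $f$. Proposition~\ref{rebuild} gives $f\in[g]$, and $g\in[f]$
follows by symmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
For $\S$-minimal $f$, the function $s_f'$ has finite domain, and $t_f$ drops
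only finitely often. By Theorem~\ref{equal}, an atom is therefore specified
by a finite list of cardinals $\leq\kappa^+$, which gives the upper bound.
For each cardinal $\nu<\kappa$, a function with $\nu$ holes whose classes all
have size $\kappa$ satisfies the conditions of Theorem~\ref{main}. Different
$\nu$ give different atoms, and there are $\max\{|\alpha|,\aleph_0\}$ choices
of $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{countable}]
Let $f$ be nonconstant and $\S$-minimal. If $\mu_f=\aleph_0$, then $\nu_f$ is
finite by \eqref{notboth}. Otherwise $\mu_f=1$. If $f$ were not injective,
then ($\rho$) and ($\eps$) would make $s_f(\aleph_0)$ finite and non-zero,
and (\#$\eps$) would force $\nu_f=\aleph_0$, against \eqref{notboth}. So $f$
is injective, and $\nu_f$ is infinite by ($\nu$). Conversely, a nonconstant
member $f$ of one of the listed families satisfies the conditions of
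Theorem~\ref{main}. Its family is $\S f\S$, and this equals $[f]$ by
Proposition~\ref{resemble}.
\end{proof}

\end{document}
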